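\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bSig}{\boldsymbol\Sigma}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\gc}{\mathrm{gc}}
\newcommand{\can}{\mathrm{can}}

\title{\textbf{Optimal Hubbard--Heisenberg Comparison at Half Filling in a Staggered Field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the half-filled repulsive Hubbard model with the spin-$\frac12$ Heisenberg antiferromagnet of exchange $J=4t^2/U$, in a staggered field $h>0$ and for $\beta J\ge\ell_0>0$. We prove that the staggered magnetizations differ by $O(U^{-2}+U^{-3}h^{-1})$ on every even torus, for every field, and in both the canonical and the grand-canonical ensemble. For $h$ of order $J$ the error is $O(U^{-2})$, and we show that this rate is optimal. The previous bounds were $O(U^{-1})$ in finite volume and $O(U^{-2}\log U)$ in infinite volume. We obtain the same rate for all grand-canonical spin correlations, and expand the pressure up to an error $O(U^{-5})$. The main tool is a Lee--Yang estimate that bounds the response to multi-site perturbations by $C/h$, independently of $t$, $U$, $\beta$ and the volume.

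For $d\ge3$ and low temperature, we also show that the Hubbard magnetization is at least $1/6$ once $h\ge C(\beta^{-1}U^{-d}+U^{-2d-1})$. In three dimensions at positive temperature this improves the known range $h\gg U^{-3}$ to $h\ge CU^{-4}$. We do not prove spontaneous order in that case.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Background and purpose}

At half filling and large repulsion, second-order perturbation theory reduces the Hubbard model to the Heisenberg antiferromagnet with exchange $J=4t^2/U$ \cite{Takahashi,MGY}. Miyao \cite{Miyao} turned this reduction into estimates that are uniform in the volume. For $\beta J\ge\ell_0$ and a staggered field $h=Jx$ with $x$ bounded, he proved that the two pressures differ by $O(U^{-3})$. For $x$ in a compact subset of $(0,\infty)$ he deduced that the magnetizations differ by $O(U^{-1})$ in finite volume, and by $O(U^{-2}\log U)$ in infinite volume. For $U^{-3}\ll h\ll U^{-1}$ his infinite-volume error is
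\[
 O\bigl((1+\log(U^3h))/(U^3h)\bigr),
\]
so Heisenberg N\'eel order implies a positive Hubbard magnetization when $h\gg U^{-3}$. These results rest on the Lee--Yang theorems of Suzuki and Fisher \cite{SF} and of Rayudu, Misawa, Zhao and Takahashi \cite{RMZT}. They are obtained by differentiating the pressure estimate, which costs either a square root or a logarithm.

Mishra and Senthilkumar \cite{MS} have since proved zero-field N\'eel order at large fixed $U$. Their theorems cover the ground state for $d\ge2$ (using \cite{CWNSK} when $d=2$) and low positive temperatures for $d\ge4$. They leave $d=3$ at positive temperature open, and their main theorems do not concern the rate of convergence in a field.

In this paper we determine the optimal power of $U$ in the magnetization comparison. We differentiate the Gibbs state itself with respect to $|t|/U$, keeping $J$ fixed. The resulting derivative is a response to multi-site operators, so we need more than the usual Lee--Yang bound on the magnetic susceptibility. The required estimate is Theorem~\ref{thm:response}. It also allows us to reach fields below $U^{-3}$ in three dimensions at positive temperature.

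Several ingredients come from earlier work. The defect-sector estimate and the second-order spin block are Miyao's. Stability of the Hubbard partition function in single-site transverse sources, and the resulting signs of covariances, appear in \cite[Lemma~2.3]{MS}. Deriving negative dependence and bounds on total influence from stability is a standard method \cite{BBL,CLV}. Related gap bounds of order $h$ are proved in \cite{RT,BGLW,RMZT}. What we add here is a concavity argument that reduces multi-site insertions to single-site ones without losing powers of $h$. Our weak-field result uses Gaussian domination \cite{DLS} and the sum rule of Kennedy, Lieb and Shastry \cite{KLS}. Applying these to all low-energy spin states, on a finite range of scales, is also part of the strategy of \cite{MS}.

\subsection{Hubbard Hamiltonian at half filling}

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L$ even, and put $N=|\Lambda|$ and $\eta_u=(-1)^{u_1+\dots+u_d}$. Bonds $\{u,v\}$ are unordered nearest-neighbour pairs. Each site has $z_\Lambda$ neighbours, where $z_\Lambda=2d$ for $L\ge4$ and $z_\Lambda=d$ for $L=2$. On the fermionic Fock space, with the usual operators $c_{u\sigma}$, $n_u=n_{u\uparrow}+n_{u\downarrow}$ and spins $\bS_u$, set
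\begin{gather*}
 q_u=(n_u-1)^2,\qquad Q=\tfrac12\sum_uq_u,\qquad M=\sum_u\eta_uS_u^{(3)},\\
 K=\sum_{\{u,v\}}K_{uv},\qquad
 K_{uv}=-\sum_\sigma\bigl(c_{u\sigma}^*c_{v\sigma}+c_{v\sigma}^*c_{u\sigma}\bigr).
\end{gather*}
The Hubbard Hamiltonian is $H=UQ+tK-hM$, with $U>0$ and $t\ne0$. On the $N$-particle space $Q$ counts doubly occupied sites, and the trace over this space defines the canonical ensemble. The trace over the Fock space defines the grand-canonical ensemble at chemical potential $U/2$.

The unitary $\Gamma=\prod_{\eta_u=1}(-1)^{n_u}$ reverses $K$ and fixes $Q$ and all spins. We may therefore take $t>0$. We use the parameters
\begin{equation}\label{eq:parameters}
 \delta=\frac tU,\qquad J=\frac{4t^2}U,\qquad b=\beta J,\qquad
 x=\frac hJ,\qquad y=\frac hU=4\delta^2x .
\end{equation}
Then $\beta H=b\,\sH_\delta$, where
\[
 \sH_\delta=\frac{Q+\delta K}{4\delta^2}-xM .
\]

\subsection{Reference Heisenberg model and pressures}

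We identify the range of $P=\prod_u(1-q_u)$ with $(\mathbb C^2)^{\otimes\Lambda}$. In units of $J$, the reference Hamiltonian on this space is $\sH^{\rm ex}-xM$, where
\[
 \sH^{\rm ex}=\sum_{\{u,v\}}\Bigl(\bS_u\cdot\bS_v-\frac14\Bigr).
\]
For a self-adjoint $A$ write $\sP(A)=(bN)^{-1}\log\Tr e^{-bA}$. Let $F(x)=\sP(\sH^{\rm ex}-xM)$, with the trace over the spin space. For $\sharp\in\{\can,\gc\}$ let $G^\sharp(x)=\sP(\sH_\delta)$ in the corresponding ensemble. The physical pressures are $JF$ and $JG^\sharp$. The Gibbs states are denoted by $\omega^\Heis$ and $\omega^\sharp$, and the magnetizations are
\[
 m^\Heis(x)=F'(x)=\frac{\omega^\Heis(M)}N,\qquad
 m^\sharp(x)=(G^\sharp)'(x)=\frac{\omega^\sharp(M)}N .
\]
By \cite[Theorem~1.2(ii) and Lemma~8.1]{Miyao}, $G^\can$ and $G^\gc$ have the same limit as $L\to\infty$, and this limit is differentiable for $x\ne0$. By convexity, $m^\can$ and $m^\gc$ then have a common limit, which we call $m^{\rm Hub}_{\beta,U}(h)$.

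\subsection{Main theorems}

\begin{thm}[Optimal comparison of staggered magnetizations]\label{thm:mag}
Fix $d\ge1$ and $\ell_0>0$. There are $C<\infty$, $\delta_0>0$ and $x_1>1$, depending only on $d$ and $\ell_0$, such that the following statements hold on every even torus, in either ensemble, whenever $\delta\le\delta_0$ and $b\ge\ell_0$.

\smallskip\noindent\emph{(i) Upper bound.} For every $h>0$,
\begin{equation}\label{eq:main}
 \bigl|m^\sharp(x)-m^\Heis(x)\bigr|
 \le C\delta^2\Bigl(1+\frac1x\Bigr)
 =C\Bigl(\frac{t^2}{U^2}+\frac{4t^4}{U^3h}\Bigr).
\end{equation}

\noindent\emph{(ii) Optimality.}
\[
 \max_{1\le x\le x_1}\bigl(m^\Heis(x)-m^\sharp(x)\bigr)\ge\frac{\delta^2}4 .
\]
\end{thm}

The bound \eqref{eq:main} sharpens all three estimates of \cite[Theorem~1.2]{Miyao}. It replaces $U^{-1}$ by $U^{-2}$ in finite volume, removes both logarithms, and needs no upper bound on the field. The method also controls other observables.

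\begin{thm}[Spin correlations and the next order of the pressure]\label{thm:state}
Fix $d\ge1$ and $\ell_0>0$, and let $b\ge\ell_0$.

\smallskip\noindent\emph{(i) Correlations.} There are $\delta_0,y_0>0$ and constants $C_k$ such that, for $\delta\le\delta_0$, $0<h\le y_0U$ and every polynomial $A$ in the spin operators of at most $k$ sites,
\[
 \bigl|\omega^\gc(A)-\omega^\Heis(A)\bigr|\le C_k\|A\|\,\delta^2\Bigl(1+\frac1x\Bigr).
\]
Here $\|A\|$ is the norm on the Fock space, and the sites may be arbitrarily far apart.

\smallskip\noindent\emph{(ii) Pressure.} There is a finite-range spin Hamiltonian $V$, independent of $\delta,b,x$ and with $\|V\|\le CN$, such that for every $R>0$, all $0<x\le R$ and all $\delta\le\delta_R$,
\[
 \Bigl|G^\sharp(x)-F(x)+\delta^2\Bigl(\frac{\omega^\Heis(V)}N+2z_\Lambda x\,m^\He is(x)\Bigr)\Bigr|\le\frac{C_R\delta^4}x .
\]
All constants are independent of $\Lambda$ and $b$.
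\end{thm}

In physical units, part (ii) identifies the $O(U^{-3})$ error of \cite[Theorem~1.1]{Miyao} at fixed $x>0$, with a remainder $O(U^{-5})$. Theorems~\ref{thm:mag} and~\ref{thm:state} are proved in Section~\ref{sec:assembly}.

The bound \eqref{eq:main} gives no information when $h\ll U^{-3}$. The next theorem is a lower bound that extends into this region.

\begin{thm}[Positive magnetization in vanishing fields]\label{thm:weak}
Let $d\ge3$. There are $\ell_0,\delta_0,C_0>0$, depending only on $d$, such that for $\delta\le\delta_0$ and $\beta J\ge\ell_0$,
\[
 m^{\rm Hub}_{\beta,U}(h)\ge\frac16
 \qquad\text{whenever}\qquad
 h\ge C_0\bigl(\beta^{-1}\delta^d+J\delta^{2d}\bigr).
\]
\end{thm}

The proof is in Section~\ref{sec:weak}. For $d=3$ and fixed $t$, the threshold is $O(U^{-4})$ throughout this temperature range, and $O(U^{-7})$ when $\beta J\ge\delta^{-3}$.

\begin{rem}[What remains open]
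The natural goal is a positive lower bound on $m^{\rm Hub}_{\beta,U}(h)$ for all $h>0$ at fixed $U$, in $d=3$ at positive temperature. We do not reach it. Our argument establishes order up to the length $U/t$, and the field must be strong enough to orient a region of that size. For $d\ge4$ and for ground states, zero-field order is known from \cite{MS}, so the interest of Theorem~\ref{thm:weak} lies in the remaining case.
\end{rem}

\subsection{Zero-temperature consequences}

The constants above depend on neither $b$ nor $L$. Letting $b\to\infty$ at fixed $L$ gives Theorems~\ref{thm:mag} and~\ref{thm:state} for ground states and their energy densities. Letting $L\to\infty$ gives \eqref{eq:main} for the infinite-volume magnetizations.

\subsection{Strategy and outline}

Section~\ref{sec:local} fixes notation. Section~\ref{sec:LY} shows that local susceptibilities are $O(1/x)$, uniformly in $\delta$. In Section~\ref{sec:SW} we conjugate $\sH_\delta$ by a finite-depth unitary circuit. The $\delta$-derivative of the result is the sum of a local term of size $O(\delta(1+x))$ and a large term supported on charge defects. The Lee--Yang bound controls the first. In Section~\ref{sec:assembly} we show that the susceptibility of the second is equally small on average over $\delta$, and then integrate from the Heisenberg point $\delta=0$. Section~\ref{sec:weak} combines the Lee--Yang bound with an infrared estimate for spin states of nearly minimal free energy.

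Throughout, $C$ may depend on $d$, $\ell_0$ and a stated support size $k$, but not on $\Lambda,b,\delta,x$.

\section{Local interactions and Duhamel covariances}\label{sec:local}

For $X\subset\Lambda$, let $\fS_X$ be the unital $*$-algebra generated by $c_{u\uparrow}^*c_{v\downarrow}$ with $u,v\in X$. Its elements are even and conserve the particle number in $X$. It contains the spins in $X$. Since $q_u=1-4(S_u^{(3)})^2$, it also contains
\[
 Q_X=\tfrac12\sum_{u\in X}q_u,\qquad M_X=\sum_{u\in X}\eta_uS_u^{(3)},\qquad
 P_X=\prod_{u\in X}(1-q_u).
\]
It contains $K_{uv}$ for $u,v\in X$, because $c_{u\uparrow}^*c_{v\uparrow}=[c_{u\uparrow}^*c_{v\downarrow},c_{v\downarrow}^*c_{v\uparrow}]$ for $u\ne v$, and likewise for the other spin. Note that
\begin{equation}\label{eq:Pperp}
 P_X^\perp:=1-P_X\le2Q_X .
\end{equation}

An \emph{interaction} is a family $\Phi=(\Phi_X)_{X\neq\varnothing}$ with $\Phi_X\in\fS_X$. It is a \emph{$k$-interaction} if $\Phi_X=0$ for $|X|>k$. We also write $\Phi$ for $\sum_X\Phi_X$, and set
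\[
 \|\Phi\|_0=\max_u\sum_{X\ni u}\|\Phi_X\|,
 \qquad\text{so that}\qquad\sum_X\|\Phi_X\|\le N\|\Phi\|_0 .
\]

For the Gibbs state $\omega$ of a Hamiltonian $\sH$ at inverse temperature $b$, define
\[
 \langle A,A'\rangle_s=\frac{\Tr(Ae^{-s\sH}A'e^{-(b-s)\sH})}{\Tr e^{-b\sH}},
 \qquad
 \chi(A,A')=\int_0^b\bigl(\langle A,A'\rangle_s-\omega(A)\omega(A')\bigr)\,ds .
\]
H\"older's inequality gives $|\langle A,A'\rangle_s|\le\|A\|\|A'\|$. On self-adjoint operators, $\chi$ is a symmetric positive semidefinite form. If $\sH$ and $A$ depend on a parameter, and a dot denotes the derivative, then
\begin{equation}\label{eq:derivative}
 \bigl(\omega(A)\bigr)^{\displaystyle\cdot}=\omega(\dot A)-\chi(A,\dot\sH).
\end{equation}
For self-adjoint $A$ we use the standard inequality (cf.\ \cite{DLS})
\begin{equation}\label{eq:variance}
 \omega(A^2)-\omega(A)^2\le\frac{\chi(A,A)}b
 +\frac12\sqrt{\chi(A,A)\,\omega([A,[\sH,A]])}.
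\end{equation}
It follows in an eigenbasis of $\sH$ from the Cauchy--Schwarz inequality and the bound $\frac{p+p'}2\le\frac{p-p'}{\log p-\log p'}+\frac{|p-p'|}2$ for two Gibbs weights $p,p'$.

\section{A Lee--Yang bound on local responses}\label{sec:LY}

This section needs no strong-coupling assumption.

\begin{thm}[Uniform response bound]\label{thm:response}
For every $k$ there is $C_k$, depending only on $k$, with the following property. Let $\delta,b,x>0$ and $\omega=\omega^\gc$. If $A\in\fS_Y$ with $|Y|\le k$, and $\Phi$ is a $k$-interaction, then
\begin{equation}\label{eq:response}
 \sum_X\int_0^b\bigl|\langle A,\Phi_X\rangle_s-\omega(A)\omega(\Phi_X)\bigr|\,ds
 \le\frac{C_k}x\|A\|\,\|\Phi\|_0 .
\end{equation}
In particular, $|\chi(\Phi,\Phi)|\le C_kN\|\Phi\|_0^2/x$.
\end{thm}

\subsection{Stable insertion polynomials}

Global spin rotations preserve each $\fS_X$. In this section we may therefore let the field point along the first axis. Following \cite{Lieb}, introduce the fermions $a_u=c_{u\uparrow}$ and $\tilde a_u=\eta_uc_{u\downarrow}^*$. For $f\in\mathbb C^\Lambda$ put
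\[
 \Delta^+(f)=\sum_{u,v}f_u\bar f_v\,a_u^*\tilde a_v^*,\qquad
 \Delta^-(f)=\Delta^+(f)^* .
\]
Then $\|\Delta^\pm(f)\|\le\|f\|^2$. We write $\Delta_u^\pm$ when $f$ is the unit vector at $u$. In these variables
\begin{equation}\label{eq:attractive}
 \sH_\delta=\mathsf K-\frac1{4\delta^2}\sum_u\Delta_u^+\Delta_u^-
 -\frac x2\sum_u(\Delta_u^++\Delta_u^-).
\end{equation}
Here $\mathsf K$ is the sum of two number-conserving quadratic Hamiltonians, one for $a$ and one for $\tilde a$, with the same real one-particle matrix.

Consider polynomials $p$ that are affine in each of finitely many variables $z_i$, each variable carrying a sign $\sigma_i=\pm$. Call $p$ \emph{admissible} if
\begin{itemize}
\item its coefficients are nonnegative and $p(0)>0$;
\item each monomial contains equally many variables of the two signs;
\item $p(z)\ne0$ whenever $\re z_i>0$ for all $i$.
\end{itemize}
The next lemma is a variant of the stability statements in \cite{RMZT,MS}. Its second step is a contraction of the type used in \cite{HL,LS}.

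\begin{lem}[Admissibility of traces]\label{lem:stable}
Take a finite product of factors $e^{-s\mathsf K}$ with $s\ge0$, factors $1+\lambda\Delta_u^+\Delta_u^-$ with $\lambda>0$, and factors $1+z_i\Delta^{\sigma_i}(f_i)$ with distinct variables $z_i$. Its trace is admissible.
\end{lem}

\begin{proof}
\emph{Step 1: no quartic factors.}
Select a set $I$ of plus variables and a set $I'$ of minus variables. Their coefficient vanishes unless $|I|=|I'|=n$. Each selected operator is an $a$-operator times an $\tilde a$-operator, with a minus sign for $\Delta^-$. Moving all $\tilde a$-operators to the right thus produces the total sign $(-1)^n(-1)^{n(2n-1)}=1$.

The trace now factorizes over the two species, and the two factors are complex conjugates. By Wick's theorem, the first is a fixed positive constant times $\pm\det g_{I,I'}$, where $g$ is the matrix of ordered contractions between the plus and minus insertions. The Cauchy--Binet formula gives
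\[
 \frac{p(z)}{p(0)}=\sum_{|I|=|I'|}|\det g_{I,I'}|^2z^Iz^{I'}
 =\det(1+\mathsf z_+g\,\mathsf z_-g^*),
\]
where $\mathsf z_\pm$ are the diagonal matrices of the variables. If all $\re z_i>0$, then $\mathsf z_+^{-1}+g\,\mathsf z_-g^*$ has positive definite real part. Hence $p(z)\ne0$.

\smallskip\noindent\emph{Step 2: adding a quartic factor.}
Suppose that the trace is admissible with $(1+z\Delta_u^+)(1+w\Delta_u^-)$ in place of $1+\lambda\Delta_u^+\Delta_u^-$, and write it as
\[
 p=p_{00}+zp_{10}+wp_{01}+zwp_{11}.
\]
We must show that $p_{00}+\lambda p_{11}$ has no zero when the other variables lie in the open right half-plane. By Hurwitz's theorem, $p_{00}$ has none.

At a zero of $p_{00}+\lambda p_{11}$, the quadratic $z\mapsto p(z,z,\cdot)$ would have two roots in $\re z\le0$ with product $-\lambda$. They must be purely imaginary; let $i\tau\neq0$ be one of them. Hurwitz's theorem then forces $p(i\tau,i\tau,\cdot)\equiv0$. Real parts of the coefficients give $p_{00}=\tau^2p_{11}$. But then $p_{00}+\lambda p_{11}=(1+\lambda\tau^{-2})p_{00}$ has no zero, a contradiction.
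\end{proof}

\subsection{Monotonicity and concavity of insertion ratios}

\begin{lem}[Control by the first derivatives]\label{lem:concave}
Let $p$ be admissible, let $\pi_i=\partial_i\log p$, and let $z,\xi$ have nonnegative entries. Then
\begin{equation}\label{eq:concave}
 \sigma_i\sigma_j\,\partial_j\pi_i(z)\le0,
 \qquad
 |\pi_i(z+\xi)-\pi_i(z)|\le\sum_j\xi_j|\partial_j\pi_i(z)| .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\sigma_i=+$ and, by continuity, that all $z_j>0$. On the product of right half-planes, $\pi_i$ is either zero or $1/(z_i-\zeta)$ with $\re\zeta\le0$. Thus $\re\pi_i\ge0$ there. Multiplying each $z_j$ by $e^{i\sigma_j\alpha}$ leaves $p$ unchanged and multiplies $\pi_i$ by $e^{-i\alpha}$.

Split $\xi=\xi^++\xi^-$ according to the signs, and put $\varphi_\pm(s)=\pi_i(z+s\xi^\pm)$. Let $\im s>0$. For $\alpha$ slightly below $\pi/2$, the rotation takes $z+s\xi^-$ into the right half-planes. Hence $\re(e^{-i\alpha}\varphi_-(s))\ge0$, and in the limit $\im\varphi_-(s)\ge0$. Taking $\alpha$ slightly above $-\pi/2$ gives $\im\varphi_+(s)\le0$ in the same way.

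So $\varphi_-$ and $-\varphi_+$ are real rational functions that map the upper half-plane into its closure. They have no poles on $[0,\infty)$, where $p>0$. Each is therefore of the form
\[
 c+c's-\sum_l\frac{c_l}{s+s_l},\qquad c',c_l\ge0,\quad s_l>0,
\]
and is nondecreasing and concave on $[0,\infty)$. This proves the signs in \eqref{eq:concave}. Monotonicity and concavity together give
\[
 \pi_i(z)+\varphi_+'(0)\le\pi_i(z+\xi^+)\le\pi_i(z+\xi)
 \le\pi_i(z+\xi^-)\le\pi_i(z)+\varphi_-'(0),
\]
which proves the second assertion.
\end{proof}

\subsection{Proof of the response bound}

\begin{proof}[Proof of Theorem~\ref{thm:response}]
\emph{Step 1: reduction to products.}
By polarization, $\fS_X$ is spanned by products of operators $1+\Delta^\pm(f)$, with $f$ a unit vector supported in $X$. Choose a basis of such products. Up to isomorphism, only finitely many algebras occur for $|X|\le k$. The number of factors is therefore at most some $n=n(k)$, and the expansion coefficients of an operator are bounded by $C_k$ times its norm.

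It thus suffices to consider the values at $\zeta=\xi=\mathbf1$ of
\[
 A(\zeta)=\prod_i\bigl(1+\zeta_i\Delta^{\sigma_i}(f_i)\bigr),\qquad
 A'(\xi)=\prod_j\bigl(1+\xi_j\Delta^{\sigma'_j}(f'_j)\bigr),
\]
where the $f'_j$ are supported in $X$. Fix $s$ and set $p(\zeta,\xi)=\langle A(\zeta),A'(\xi)\rangle_s$.

Apply the Trotter formula to \eqref{eq:attractive}. By Lemma~\ref{lem:stable}, $p$ is a locally uniform limit of admissible polynomials whose other variables, representing the field, are set to positive values. Hence $p\ge1$ for $\zeta,\xi\ge0$, and \eqref{eq:concave} holds for $\pi_i=\partial_{\zeta_i}\log p$.

\smallskip\noindent\emph{Step 2: single insertions.}
Let $\kappa_i^\pm(f,s,\zeta)$ be the value of $\partial_\xi\pi_i(\zeta,0)$ when $A'(\xi)=1+\xi\Delta^\pm(f)$. It is a Hermitian quadratic form in $f$, and is semidefinite by \eqref{eq:concave}. Bounding it by its trace, we obtain for unit $f$ supported in $X$
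\begin{equation}\label{eq:trace}
 |\kappa_i^\pm(f,s,\zeta)|\le\sum_{u\in X}|\kappa_i^\pm(u,s,\zeta)| .
\end{equation}

Conjugation by $\exp(\theta\sum_uS_u^{(3)})$ multiplies $\Delta^\pm(f)$ by $e^{\pm\theta}$ and fixes the zero-field Hamiltonian. So $\Tr A(\zeta)e^{-b\sH_\delta}$ is unchanged if we multiply each $\zeta_l$ by $e^{\sigma_l\theta}$ and the field terms $\Delta_u^\pm$ by $e^{\pm\theta}$. Differentiate its logarithm in $\theta$ at $0$, and then in $\zeta_i$. At $\xi=0$ this gives
\[
 \sigma_i\pi_i+\sum_l\sigma_l\zeta_l\,\partial_{\zeta_l}\pi_i
 +\frac x2\sum_u\int_0^b\bigl(\kappa_i^+-\kappa_i^-\bigr)(u,s,\zeta)\,ds=0 .
\]
By \eqref{eq:concave}, the quantities $\sigma_l\partial_{\zeta_l}\pi_i$, $\kappa_i^+$ and $-\kappa_i^-$ all have the sign $-\sigma_i$. Consequently,
\begin{equation}\label{eq:Ward}
 \sum_u\int_0^b\sum_\pm|\kappa_i^\pm(u,s,\zeta)|\,ds\le\frac2x\,\pi_i(\zeta,0).
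\end{equation}

\smallskip\noindent\emph{Step 3: multiple insertions.}
Define
\[
 w_A(u,s)=\int_0^1\sum_{i,\pm}|\kappa_i^\pm(u,s,\tau\mathbf1)|\,d\tau .
\]
This function does not depend on $A'$. By \eqref{eq:Ward},
\begin{equation}\label{eq:wA}
 \sum_u\int_0^bw_A(u,s)\,ds\le\frac2x\log p(\mathbf1,0)\le\frac{2n\log2}x .
\end{equation}
On the other hand, \eqref{eq:concave} and \eqref{eq:trace} give
\[
 \Bigl|\log\frac{p(\mathbf1,\mathbf1)}{p(\mathbf1,0)\,p(0,\mathbf1)}\Bigr|
 =\Bigl|\int_0^1\sum_i\bigl(\pi_i(\tau\mathbf1,\mathbf1)-\pi_i(\tau\mathbf1,0)\bigr)d\tau\Bigr|
 \le n\sum_{u\in X}w_A(u,s).
\]
The numerator and the denominator both lie in $[1,4^n]$. Therefore
\[
 |\langle A,A'\rangle_s-\omega(A)\omega(A')|\le4^nn\sum_{u\in X}w_A(u,s).
\]
Multiply by $\|\Phi_X\|$, sum over $X$ and over the basis, integrate in $s$, and use \eqref{eq:wA}.
\end{proof}

\section{Schrieffer--Wolff normal form and the defect-free sector}\label{sec:SW}

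\subsection{A finite-depth normal form}

We adapt the construction of \cite[Section~3]{Miyao}, carrying it to fifth order. Each exponential is replaced by a product of local gates. This keeps all supports bounded, as Theorem~\ref{thm:response} requires. In this subsection $\delta$ and $y$ are independent variables.

\begin{prop}[Fifth-order normal form]\label{prop:SW}
There is $y_1>0$ such that, for $|\delta|\le1$ and $|y|\le y_1$, a number-conserving unitary $W=W(\delta,y)$ satisfies
\begin{equation}\label{eq:SW}
 W(Q-yM+\delta K)W^*=Q-yM+\sum_{j=1}^5\delta^jZ_j(y)+\delta^6\mathcal R(\delta,y)
\end{equation}
and has the following properties.
\begin{enumerate}
\item[(a)] $Z_j$ and $\mathcal R$ are self-adjoint interactions with supports of bounded diameter. Their derivatives of any fixed order are bounded in $\|\cdot\|_0$.
\item[(b)] $Z_{j,X}$ commutes with $P_X$, and $P_XZ_{j,X}P_X=0$ for odd $j$.
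\item[(c)] If $A$ is a $k$-interaction, then $WAW^*$ and $W^*AW$ are $Ck$-interactions of norm at most $C\|A\|_0$. Moreover,
\[
 \|WAW^*-A-\delta A^{(1)}\|\le C\delta^2N\|A\|_0
\]
for an interaction $A^{(1)}$ with $\|A^{(1)}\|_0\le C\|A\|_0$. If every $A_X$ commutes with $\Gamma$, then $P_XA^{(1)}_XP_X=0$. For a single term, $\|WA_XW^*-A_X\|\le C|\delta|\|A_X\|$.
\item[(d)] On the spin space, $PZ_2(y)P=(4\sH^{\rm ex}+2z_\Lambda yM)/(1-y^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
We remove one order at a time. Suppose that the orders below $j$ have been treated. Suppose also that the remainder is $\delta^j\mathcal R(\delta,y)$, where $\mathcal R$ is real analytic and has the properties in (a). For $j=1$ this holds with $\mathcal R=K$.

Decompose $\mathcal R_X(0,y)=\sum_{n,l}\mathcal R_X^{n,l}$, where $\mathcal R_X^{n,l}$ changes $Q_X$ by $n$ and $M_X$ by $l$. Here $|l|\le|X|$, and $n$ is an integer because the particle number in $X$ is conserved. Put
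\[
 Z_{j,X}=\sum_l\mathcal R_X^{0,l},\qquad
 S_{j,X}=\sum_{n\ne0}\sum_l\frac{\mathcal R_X^{n,l}}{n-yl}.
\]
For $|y||X|\le\frac12$, the operator $S_{j,X}\in\fS_X$ is anti-self-adjoint and satisfies
\[
 [S_{j,X},Q-yM]=Z_{j,X}-\mathcal R_X(0,y).
\]

Colour the supports with boundedly many colours, so that sets of the same colour are disjoint. Conjugate by the gates $e^{\delta^jS_{j,X}}$, one colour after another. Each local term is affected by boundedly many gates. Expanding these finite products in $\delta$, we find that the lower orders are unchanged and that the coefficient of $\delta^j$ becomes $Z_j$. The new remainder is $\delta^{j+1}$ times an interaction of the same kind. Five steps give \eqref{eq:SW} and (a). The same expansion gives the bounds in (c), with $A^{(1)}=[S_1,A]$.

The operator $Z_{j,X}$ commutes with $Q_X$, hence with $P_X$. By induction, every gate and every local term is invariant under $\delta\mapsto-\delta$ combined with conjugation by $\Gamma$. Thus $Z_{j,X}$ anticommutes with $\Gamma$ for odd $j$. So does $A^{(1)}_X$ when the terms of $A$ commute with $\Gamma$. The factor of $\Gamma$ supported in $X$ is a scalar on the range of $P_X$, so the compressions of these operators vanish. This proves (b) and completes (c).

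Finally, $S_{1,e}P$ and $K_eP$ have charge defects at both ends of the bond $e$, and nowhere else. Second-order terms involving two different bonds therefore vanish between two factors $P$. What remains is $PZ_2P=\frac12\sum_eP[S_{1,e},K_e]P$. This operator is evaluated in \cite[Proposition~5.2 and Lemma~A.1]{Miyao}, and the result is (d).
\end{proof}

\subsection{Comparison with the defect-free sector}

The canonical case of the next lemma is \cite[Lemma~4.2]{Miyao}. We give the argument because we also need it on the Fock space.

\begin{lem}[Defect-sector bound]\label{lem:defect}
Let $\Phi$ be an interaction with self-adjoint terms, such that $[\Phi_X,P_X]=0$ and $\|\Phi\|_0\le\frac1{16}$. Let $\lambda\ge\frac12$, $b\ge\ell_0$ and $\sH=(\lambda Q+\Phi)/(4\delta^2)$. In either ensemble,
\[
 0\le\sP(\sH)-\sP\bigl(\sH|_{\operatorname{Ran}P}\bigr)
 \le b^{-1}e^{-b/(32\delta^2)}\le C\delta^4 .
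\]
\end{lem}

\begin{proof}
The lower bound holds because $P$ commutes with $\sH$. It suffices to prove the upper bound on the Fock space. Put $\nu=\|\Phi\|_0$ and $b'=b/(4\delta^2)$. By \eqref{eq:Pperp},
\[
 \lambda Q+\Phi\ge\Bigl(\frac\lambda2-\nu\Bigr)\sum_uq_u+\sum_XP_X\Phi_XP_X .
\]
Each $P_X\Phi_XP_X$ is a polynomial in the spins of $X$, and vanishes if $X$ contains a defect. Fix the positions and charges of $n$ defects. The last sum then acts as the defect-free spin Hamiltonian with all terms meeting these sites deleted.

The deleted terms have total norm at most $\nu n$. The remaining spin partition function is thus at most $2^{-n}e^{b'\nu n}\mathcal Z_P$, where $\mathcal Z_P$ is the defect-free one. Summing over the $2^n$ charge assignments and over the positions gives
\[
 \Tr e^{-b\sH}\le\bigl(1+e^{-b'(\lambda/2-2\nu)}\bigr)^N\mathcal Z_P .
\]
Since $\lambda/2-2\nu\ge\frac18$, the claim follows.
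\end{proof}

From now on $y=4\delta^2x$. Choose $\delta_0$ and $y_0\le y_1/2$ so small that
\[
 \Phi^{\rm tr}=-yM+\sum_{j=1}^5\delta^jZ_j(y)
\]
satisfies $\|\Phi^{\rm tr}\|_0\le\frac1{32}$ for $\delta\le\delta_0$ and $|y|\le2y_0$. Let $\tilde\omega_\delta$ be the grand-canonical Gibbs state of $\tilde\sH_\delta=W\sH_\delta W^*$, so that $\omega^\gc(A)=\tilde\omega_\delta(WAW^*)$.

\begin{lem}[Ensembles and transformed defects]\label{lem:rare}
Let $\delta\le\delta_0$, $|y|\le2y_0$ and $b\ge\ell_0$. Then
\begin{equation}\label{eq:rare}
 |G^\can(x)-G^\gc(x)|\le C\delta^4,\qquad\tilde\omega_\delta(Q)\le C\delta^6N .
\end{equation}
If an interaction $A$ satisfies $P_XA_XP_X=0$ for every $X$, then
\begin{equation}\label{eq:offblock}
 |\tilde\omega_\delta(A)|\le C\delta^3N\|A\|_0 .
\end{equation}
\end{lem}

\begin{proof}
Dropping $\mathcal R$ changes any pressure by at most $C\delta^4$. Lemma~\ref{lem:defect} then shows that $G^\can$, $G^\gc$ and the grand-canonical pressure of $\tilde\sH_\delta-Q/(8\delta^2)$ are all within $C\delta^4$ of the same spin pressure. By convexity,
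\[
 \frac{\tilde\omega_\delta(Q)}{8\delta^2N}
 \le\sP\Bigl(\tilde\sH_\delta-\frac Q{8\delta^2}\Bigr)-\sP(\tilde\sH_\delta)\le C\delta^4 .
\]
This proves \eqref{eq:rare}. For \eqref{eq:offblock}, note that $|\tilde\omega_\delta(A_X)|\le2\|A_X\|\,\tilde\omega_\delta(P_X^\perp)^{1/2}$. Sum over $X$ using the Cauchy--Schwarz inequality and \eqref{eq:Pperp}.
\end{proof}

\section{Comparison of Gibbs states and proof assembly}\label{sec:assembly}

\subsection{Integration along the coupling}

We keep $\Lambda$, $b$ and $x$ fixed and vary $\delta$. A dot denotes the total derivative in $\delta$, including the dependence through $y$. For an operator $A$ on the Fock space, $\omega^\Heis(A)$ means $\omega^\Heis(PAP)$.

\begin{prop}[Comparison in the transformed frame]\label{prop:flow}
Let $A$ be a $k$-interaction. For $\delta\le\delta_0$, $0<y\le2y_0$ and $b\ge\ell_0$,
\[
 |\tilde\omega_\delta(A)-\omega^\Heis(A)|\le CN\|A\|_0\,\delta^2\Bigl(1+\frac1x\Bigr).
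\]
\end{prop}

\begin{proof}
We may assume that $A$ is self-adjoint. It is held fixed as $\delta$ varies. Here $\chi$ refers to $\tilde\sH_\delta$. By Proposition~\ref{prop:SW}(c), the last assertion of Theorem~\ref{thm:response} also holds for this $\chi$.

\smallskip\noindent\emph{Step 1: separating the defect terms.}
By Proposition~\ref{prop:SW}(b), we have $\tilde\sH_\delta=B+E$, where
\begin{align}
 B&=\frac1{4\delta^2}\Bigl(Q+\sum_{j=1}^5\delta^j\sum_XP_X^\perp Z_{j,X}P_X^\perp\Bigr),\notag\\
 E&=-xM+\frac14\sum_XP_X\bigl(Z_{2,X}+\delta^2Z_{4,X}\bigr)P_X+\frac{\delta^4}4\mathcal R .\label{eq:E}
\end{align}
The operator $B$ vanishes on the range of $P$, and $B\ge Q/(8\delta^2)$ for small $\delta$. The operator $E$ converges as $\delta\downarrow0$, and by Proposition~\ref{prop:SW}(d) the spin block of its limit is $\sH^{\rm ex}-xM$. Since the volume is fixed, $\tilde\omega_\delta\to\omega^\Heis$ and $G^\gc\to F$.

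Because $\dot y=8\delta x=2y/\delta$, we have $\|\dot E\|_0\le C\delta(1+x)$. Theorem~\ref{thm:response} gives
\begin{equation}\label{eq:chiE}
 \chi(\dot E,\dot E)\le CN\delta^2\frac{(1+x)^2}x .
\end{equation}
By \eqref{eq:Pperp}, $\pm\dot B\le C\delta^{-3}Q$ and $\pm\ddot B\le C\delta^{-4}Q$. Hence, by \eqref{eq:rare},
\begin{equation}\label{eq:Bsmall}
 |\tilde\omega_\delta(\dot B)|\le CN\delta^3,\qquad|\tilde\omega_\delta(\ddot B)|\le CN\delta^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: the averaged defect susceptibility.}
The interaction $\dot B$ is too large for Theorem~\ref{thm:response} to be useful. Instead we apply \eqref{eq:derivative} to it:
\[
 \chi(\dot B,\dot B)=\tilde\omega_\delta(\ddot B)-\frac d{d\delta}\tilde\omega_\delta(\dot B)-\chi(\dot B,\dot E).
\]
The last term is at most $\frac12\chi(\dot B,\dot B)+\frac12\chi(\dot E,\dot E)$ in absolute value. Absorb the first half into the left side, integrate from $\varepsilon$ to $\delta$, and let $\varepsilon\downarrow0$. By \eqref{eq:Bsmall},
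\[
 \int_0^\delta\chi(\dot B,\dot B)\,d\delta'\le CN\delta^3+\int_0^\delta\chi(\dot E,\dot E)\,d\delta' .
\]
With \eqref{eq:chiE} and $(1+x)^2/x\ge4$, this yields
\begin{equation}\label{eq:action}
 \int_0^\delta\chi(\dot B+\dot E,\dot B+\dot E)\,d\delta'\le CN\delta^3\frac{(1+x)^2}x .
\end{equation}

\smallskip\noindent\emph{Step 3: integration.}
Theorem~\ref{thm:response} gives $\chi(A,A)\le CN\|A\|_0^2/x$ along the whole path. By \eqref{eq:derivative}, the Cauchy--Schwarz inequality and \eqref{eq:action},
\begin{align*}
 |\tilde\omega_\delta(A)-\omega^\Heis(A)|
 &\le\int_0^\delta|\chi(A,\dot B+\dot E)|\,d\delta'\\
 &\le C\Bigl(\frac{\delta N\|A\|_0^2}x\Bigr)^{1/2}
 \Bigl(\frac{N\delta^3(1+x)^2}x\Bigr)^{1/2}.\qedhere
\end{align*}
\end{proof}

\subsection{Correlations and pressure}

\begin{proof}[Proof of Theorem~\ref{thm:state}]
(i) Let $\mathcal A$ be the sum of the translates of $A$ by the $N/2$ vectors $u$ with $\eta_u=1$. It is a $k$-interaction with $\|\mathcal A\|_0\le k\|A\|$, and its terms commute with $\Gamma$. Proposition~\ref{prop:SW}(c) and \eqref{eq:offblock} give
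\[
 |\omega^\gc(\mathcal A)-\tilde\omega_\delta(\mathcal A)|\le CN\delta^2\|A\| .
\]
Now apply Proposition~\ref{prop:flow}. Both $\omega^\gc$ and $\omega^\Heis$ are invariant under these translations, so the claim follows on dividing by $N/2$.

(ii) Set $V=\frac14PZ_4(0)P$ and
\[
 \mathcal V=\sum_XP_X\Bigl(\frac14Z_{4,X}(0)+x\,\partial_yZ_{2,X}(0)\Bigr)P_X .
\]
By Proposition~\ref{prop:SW}(d), the spin block of $\mathcal V$ is $V+2z_\Lambda xM$. For $x\le R$, \eqref{eq:E} gives $\|\dot E-2\delta\mathcal V\|_0\le C_R\delta^3$. Using \eqref{eq:Bsmall} and Proposition~\ref{prop:flow}, we obtain
\[
 \dot G^\gc=-\frac{\tilde\omega_\delta(\dot B+\dot E)}N
 =-2\delta\,\frac{\omega^\Heis(\mathcal V)}N+O\Bigl(\frac{C_R\delta^3}x\Bigr).
\]
Integration from $\delta=0$ proves the grand-canonical statement. The canonical one follows from \eqref{eq:rare}.
\end{proof}

\subsection{Magnetizations}

\begin{proof}[Proof of Theorem~\ref{thm:mag}]
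\emph{Step 1: fields with $y\le y_0$.}
In the grand-canonical ensemble, apply Theorem~\ref{thm:state}(i) to $S_u^{(3)}$.

In the canonical ensemble, \eqref{eq:main} is trivial if $x<4\delta^4$. Otherwise put $s=\delta^2\sqrt x\le x/2$. On $[x-s,x+s]$, Theorem~\ref{thm:response} gives $0\le(G^\gc)''\le C/x$. The derivative of the convex function $G^\can$ at $x$ lies between its two secant slopes with step $s$. By \eqref{eq:rare},
\[
 |m^\can(x)-m^\gc(x)|\le C\Bigl(\frac sx+\frac{\delta^4}s\Bigr)
 =\frac{2C\delta^2}{\sqrt x}\le C\delta^2\Bigl(1+\frac1x\Bigr).
\]

\smallskip\noindent\emph{Step 2: fields with $y>y_0$.}
By Proposition~\ref{prop:SW}(b) and \eqref{eq:Pperp}, $Z_1\ge-CQ$. So \eqref{eq:SW} at $y=0$ gives $Q+\delta K\ge-C\delta^2N$ for small $\delta$. Hence $\sH_\delta\ge-CN-xM$, and the Heisenberg Hamiltonian obeys the same bound.

In both models the N\'eel product state has energy at most $-xN/2$, and the entropy is at most $N\log4$. The Gibbs variational principle therefore gives
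\begin{equation}\label{eq:saturation}
 0\le\frac12-m\le\frac Cx
\end{equation}
for each of $m=m^\can,m^\gc,m^\Heis$. If $y>y_0$, the right side is $O(\delta^2)$. This completes (i).

\smallskip\noindent\emph{Step 3: optimality.}
By \eqref{eq:saturation}, $m^\Heis(x_1)\ge\frac14$ for large $x_1$. Theorem~\ref{thm:state}(ii) then gives
\begin{align*}
 \int_1^{x_1}\bigl(m^\Heis-m^\sharp\bigr)\,dx
 &=(G^\sharp-F)(1)-(G^\sharp-F)(x_1)\\
 &\ge\delta^2\Bigl(\frac{x_1}2-C\Bigr)-2C_{x_1}\delta^4,
\end{align*}
where $C$ does not depend on $x_1$. Choose first $x_1$ large and then $\delta_0$ small. The right side is then at least $\delta^2x_1/4$, which proves (ii).
\end{proof}

\section{Positive magnetization in vanishing fields}\label{sec:weak}

In this section $d\ge3$ and $b\ge1$. For real $f$ put
\[
 \Sigma^{(a)}(f)=\sum_uf_u\eta_uS_u^{(a)} .
\]
Let $g_r$ be $r^{-d}$ times the indicator of the cube $[0,r)^d$, and let $\bSig_r$ be the vector with components $\Sigma^{(a)}(g_r)$.

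\subsection{Spin states of nearly minimal free energy}

For a density matrix $\rho$ on the spin space, let $\mathcal F(\rho)=\rho(\sH^{\rm ex})-S(\rho)/b$, where $S$ is the entropy. Its \emph{excess} is
\[
 e(\rho)=\frac{\mathcal F(\rho)-\min\mathcal F}N .
\]
Call $\rho$ \emph{symmetric} if it is invariant under translations, permutations and reflections of the coordinates, and spin rotations.

We use two known results. The first is Gaussian domination \cite{DLS}. Let $L\ge4$, fix an orientation of the bonds, and let $\nabla^*$ be the adjoint of the lattice gradient. Every real function $w$ on bonds satisfies
\[
 \Tr e^{-b(\sH^{\rm ex}-\Sigma^{(3)}(\nabla^*w))}\le e^{b\|w\|^2/2}\Tr e^{-b\sH^{\rm ex}} .
\]
By the variational principle, every state $\rho$ therefore obeys
\begin{equation}\label{eq:GD}
 Ne(\rho)\ge\rho\bigl(\Sigma^{(3)}(\nabla^*w)\bigr)-\tfrac12\|w\|^2 .
\end{equation}

The second concerns the integral
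\[
 I_d=\int_{[-\pi,\pi]^d}\gamma_+\sqrt{\frac{1+\gamma}{1-\gamma}}\,dk,
 \qquad\gamma(k)=\frac1d\sum_{i=1}^d\cos k_i,
\]
where $dk$ is normalized Lebesgue measure. One has $I_3<0.35$; see \cite{KLS} and the table in \cite{BU}. The integrand is convex in $\gamma$, and $\gamma$ is the average of its three-coordinate versions. Jensen's inequality thus gives $I_d\le I_3$.

\begin{lem}[Fluctuations from Gaussian domination]\label{lem:measure}
Let $\rho$ be symmetric, and let $w\ne0$ be supported on the bonds inside a cube of side $\ell<L$. Put $f=\nabla^*w$ and $A=\Sigma^{(3)}(f)$. For $\theta>0$ with $\theta\|A\|\le\frac12$, set
\[
 Y_\pm=\sqrt{\frac{1\pm\theta A}2},\qquad
 D_\theta=\frac12\sum_\pm[Y_\pm,[\sH^{\rm ex},Y_\pm]] .
\]
Then $\|D_\theta\|\le C\theta^2\|f\|^2$, and
\begin{equation}\label{eq:measure}
 \frac{\theta^2\rho(A^2)^2}{2\|w\|^2}\le C\ell^de(\rho)+\frac{\log2}b+\rho(D_\theta).
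\end{equation}
\end{lem}

\begin{proof}
The operators $Y_\pm$ are diagonal in the $S^{(3)}$ basis. An exchange on the bond $\{u,v\}$ changes their values by at most $C\theta(|f_u|+|f_v|)$. This gives the norm bound.

Place $n\ge N/(2\ell+2)^d$ translates of the cube so that no bond meets two of them. Let $w_i$, $A_i$ and $Y_{i,\pm}$ be the corresponding objects. For $s\in\{\pm\}^n$ define
\[
 Y_s=\prod_iY_{i,s_i},\qquad p_s=\rho(Y_s^2),\qquad\rho_s=p_s^{-1}Y_s\rho Y_s .
\]
Since $Y_+^2+Y_-^2=1$ and $Y_+^2-Y_-^2=\theta A$, the symmetry of $\rho$ gives
\[
 \sum_sp_ss_i\,\rho_s(A_i)=\theta\rho(A^2),\qquad
 \sum_sp_s\,\rho_s(\sH^{\rm ex})=\rho(\sH^{\rm ex})+n\rho(D_\theta).
\]

The state $\rho_s$ has the same spectrum as $p_s^{-1}\rho^{1/2}Y_s^2\rho^{1/2}$, and these $2^n$ states average to $\rho$. Hence $S(\rho)\le\sum_sp_sS(\rho_s)+n\log2$.

Apply \eqref{eq:GD} to $\rho_s$ with the bond function $\lambda\sum_is_iw_i$, and average over $s$. We obtain
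\[
 Ne(\rho)+n\rho(D_\theta)+\frac{n\log2}b
 \ge n\Bigl(\lambda\theta\rho(A^2)-\frac{\lambda^2}2\|w\|^2\Bigr).
\]
Maximizing over $\lambda$ proves \eqref{eq:measure}.
\end{proof}

\begin{prop}[Order up to the length $e^{-1/2}$]\label{prop:local-order}
There is $e_0>0$, depending only on $d$, with the following property. Let $r\ge1/e_0$ be a power of two, $L\ge4r$ and $b\ge1/e_0$. Then every symmetric $\rho$ with $e(\rho)\le e_0r^{-2}$ satisfies
\[
 \rho(|\bSig_r|^2)\ge0.033 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: a fixed scale.}
Let $\rho_\infty$ be any local limit of symmetric states along which $e\to0$, $b\to\infty$ and $L\to\infty$. Let $\mu$ be the even positive measure with
\[
 \eta_u\,\rho_\infty(S_0^{(3)}S_u^{(3)})=\int e^{ik\cdot u}\,d\mu(k),
\]
and put $c=\int\gamma\,d\mu$. Then $\rho_\infty(\bS_u\cdot\bS_v)=-3c$ on each bond. Comparison with the energy of the N\'eel product state gives $c\ge\frac1{12}$.

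Pass to the limit in \eqref{eq:measure}, and then let $\theta\downarrow0$. We have
\begin{gather*}
 D_\theta=\frac{\theta^2}8[A,[\sH^{\rm ex},A]]+O(\theta^3),\\
 \rho_\infty([A,[\sH^{\rm ex},A]])=2c\sum_{\{u,v\}}(f_u+f_v)^2 .
\end{gather*}
Take $w=\nabla\phi$ with $\phi$ real and finitely supported. In Fourier variables the result is
\[
 \Bigl(\int|\hat f|^2d\mu\Bigr)^2
 \le\frac c2\int\frac{|\hat f|^2}{1-\gamma}\,dk\int|\hat f|^2(1+\gamma)\,dk .
\]
Consequently, for every $s>0$,
\[
 \int|\hat f|^2d\mu\le\frac12\sqrt{\frac c2}\int|\hat f|^2
 \Bigl(\frac s{1-\gamma}+\frac{1+\gamma}s\Bigr)dk .
\]

Here $|\hat f|^2=4d^2(1-\gamma)^2|\hat\phi|^2$, and $|\hat\phi|^2$ can approximate uniformly any nonnegative even continuous function. So, away from $k=0$, the measure $\mu$ has a density obeying this bound for every rational $s>0$. Optimizing in $s$, the density is at most $\sqrt{c/2}\,\sqrt{(1+\gamma)/(1-\gamma)}$.

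The sum rule $c=\int\gamma\,d\mu$ now gives, as in \cite{KLS},
\[
 3\mu(\{0\})\ge3\Bigl(c-0.35\sqrt{c/2}\Bigr)\ge\frac14-\frac{1.05}{\sqrt{24}}>0.0356 .
\]
For every $r_0$ we have $\rho_\infty(|\bSig_{r_0}|^2)\ge3\mu(\{0\})$. By compactness, for each fixed $r_0$,
\begin{equation}\label{eq:base}
 \rho(|\bSig_{r_0}|^2)\ge0.035
\end{equation}
once $e(\rho)$, $1/b$ and $1/L$ are sufficiently small.

\smallskip\noindent\emph{Step 2: doubling the scale.}
Let $\ell\le r$, and let $f$ be the difference of $g_\ell$ and its translate by $\ell$ along a coordinate axis. Transport along that axis gives $f=\nabla^*w$, with $\|w\|^2\le2\ell^{2-d}$ and $w$ supported in a cube of side $2\ell$. Also $\|f\|^2=2\ell^{-d}$ and $\|A\|\le1$. Lemma~\ref{lem:measure} with $\theta=\frac12$ yields
\[
 \rho(A^2)\le C\bigl(\ell\sqrt{e(\rho)}+\ell^{1-d/2}\bigr).
\]

The vector $\bSig_{2\ell}$ is the average of $2^d$ block vectors $\bSig_B$ of side $\ell$, and
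\[
 2^{-d}\sum_B|\bSig_B|^2-|\bSig_{2\ell}|^2=2^{-2d-1}\sum_{B,B'}|\bSig_B-\bSig_{B'}|^2 .
\]
Any two of these blocks are joined by at most $d$ steps between adjacent blocks. By symmetry, and since $d\ge3$,
\[
 \rho(|\bSig_\ell|^2)-\rho(|\bSig_{2\ell}|^2)\le C\bigl(\ell\sqrt{e(\rho)}+\ell^{-1/2}\bigr).
\]
Summing over the powers of two in $[r_0,r)$ bounds the total loss by $C(\sqrt{e_0}+r_0^{-1/2})$. Choose first the power of two $r_0$ large, and then $e_0$ small. The loss is then at most $0.002$, and \eqref{eq:base} applies.
\end{proof}

\subsection{Transfer to the Hubbard model}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Take $\ell_0=\max\{1,1/e_0\}$. We work in the grand-canonical ensemble, with $0<x\le\delta^2$ and $L$ large.

\smallskip\noindent\emph{Step 1: order at the length $1/\delta$.}
Let $O_r$ be the sum of all $N$ translates of $|\bSig_r|^2$. It is an interaction with $[O_{r,X},P_X]=0$, $\|O_r\|_0\le C$ and $0\le O_r\le N$, uniformly in $r$.

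For $0\le\alpha\le1$ and small $\delta$, apply Lemma~\ref{lem:defect} to $\Phi^{\rm tr}+4\delta^2\alpha O_r$. Together with Proposition~\ref{prop:SW} and $x\le\delta^2$, it gives
\begin{equation}\label{eq:tilted}
 \bigl|\sP(\tilde\sH_\delta+\alpha O_r)-\sP(\sH^{\rm ex}+\alpha O_r)\bigr|\le C\delta^2 ,
\end{equation}
where the second pressure is taken on the spin space.

Let $\rho_\alpha$ be the Gibbs state of $\sH^{\rm ex}+\alpha O_r$. It is symmetric, and $e(\rho_\alpha)\le\alpha$ by the variational principle. Both pressures in \eqref{eq:tilted} are convex in $\alpha$. Comparing their secant slopes on $[0,\alpha]$ gives
\[
 \frac{\tilde\omega_\delta(O_r)}N\ge\frac{\rho_\alpha(O_r)}N-\frac{C\delta^2}\alpha .
\]

Choose $\alpha=C_1\delta^2$, with $C_1$ so large that the last term is at most $0.001$. Let $r$ be the largest power of two with $\alpha r^2\le e_0$. Then $r\ge c_1/\delta$ for some $c_1=c_1(d)>0$. For small $\delta$, Proposition~\ref{prop:local-order} applies to $\rho_\alpha$. Moreover, $\|WO_rW^*-O_r\|\le C\delta N$ by Proposition~\ref{prop:SW}(c).

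The state $\omega^\gc$ is invariant under coordinate permutations, and under unit translations combined with a rotation by $\pi$ about the first spin axis. Hence, for small $\delta$,
\begin{equation}\label{eq:Hub-local}
 \omega^\gc(|\bSig_r|^2)=\frac{\omega^\gc(O_r)}N\ge0.031 .
\end{equation}

\smallskip\noindent\emph{Step 2: concentration of the block spin.}
Let $A=\Sigma^{(a)}(g_r)$. Theorem~\ref{thm:response} gives $\sum_v|\chi(S_u^{(a)},S_v^{(a)})|\le C/x$, and so $\chi(A,A)\le Cr^{-d}/x$.

Next, $A$ commutes with $Q$, and
\[
 [A,[K_{uv},A]]=-\tfrac14\bigl(g_r(u)+g_r(v)\bigr)^2K_{uv},\qquad
 \|[A,[M,A]]\|\le r^{-d}.
\]
For every bond $e$ we have $P_eK_eP_e=0$. Proposition~\ref{prop:SW}(c) and \eqref{eq:offblock} therefore give $|\omega^\gc(K)|\le C\delta N$. By symmetry, $|\omega^\gc(K_{uv})|\le C\delta$ on each bond. It follows that $\omega^\gc([A,[\sH_\delta,A]])\le Cr^{-d}$.

The mean of $\bSig_r$ is $(0,0,m^\gc(x))$. Summing \eqref{eq:variance} over the three components and using \eqref{eq:Hub-local}, we find
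\[
 m^\gc(x)^2\ge0.031-C\delta^d\Bigl(\frac1{bx}+\frac1{\sqrt x}\Bigr).
\]

Put $x=C_0(\delta^d/b+\delta^{2d})$. For large $C_0$ the subtracted term is at most $0.003$. Since $d\ge3$, we have $x\le\delta^2$ once $\delta_0$ is small. Thus $m^\gc(x)^2\ge0.028>1/36$.

The pressure is even and convex in $x$, so $m^\gc$ is nonnegative and nondecreasing on $(0,\infty)$. Hence $m^\gc\ge1/6$ at this field and at all larger ones. Letting $L\to\infty$ and recalling \eqref{eq:parameters} completes the proof.
\end{proof}

\end{document}
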